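\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MovC}{\overline{\operatorname{Mov}}}
\newcommand{\MovE}{\overline{\operatorname{Mov}}^e}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Cone}{Cone}
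\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\title[Complete intersections of multidegree one by descent]{Birational automorphisms of complete intersections of multidegree one by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset(\PP^n)^m$ be a general complete intersection of $n+1$ hypersurfaces of multidegree $(1,\ldots,1)$, with $\dim X\geq 3$. Hoff, Stenger and Y\'a\~nez proved that for $n\geq2$ the group $\Bir(X)$ is free of rank $\binom m2$ modulo the finite group $\Aut(X)$. We give a short proof which needs neither the minimal model program nor the theory of Coxeter groups, and which shows that $\Aut(X)$ is always trivial. The same argument recovers their fundamental domain for the movable cone and their description of its boundary.
\end{abstract}

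\maketitle

\section{Introduction}

According to the cone conjecture of Morrison and Kawamata (\cite{Mor93}, \cite{Kaw97}), the birational automorphisms of a Calabi--Yau manifold should tile its effective movable cone with copies of one rational polyhedral cone. This paper concerns a family in which both the group and the tiling can be written down.

Fix positive integers $n$ and $m$ with $d:=n(m-1)-1\geq3$, and let $X\subset(\PP^n)^m$ be a general complete intersection of $n+1$ hypersurfaces of multidegree $(1,\ldots,1)$. It is a Calabi--Yau manifold of dimension $d$. Wang \cite{Wang} constructed minimal models $X=X_0,X_1,\ldots,X_m$ and flops $\varphi_{i,j}\colon X_i\dashrightarrow X_j$, and proved the cone conjecture for $X$; for the case $(n,m)=(4,2)$ see also the earlier papers \cite{Fry01} and \cite{HT18}. Hoff, Stenger and Y\'a\~nez \cite{HSY} then determined $\Bir(X)$. Our purpose is to give a simpler proof of their main theorem, in the following sharper form.

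\begin{theorem}\label{thm_bir}
Let $X$ be as above.
\begin{itemize}
\item[(1)] The group $\Aut(X)$ is trivial.
\item[(2)] For $n\geq2$, the group $\Bir(X)$ is free of rank $\binom m2$. The maps $\psi_{i,j}=\varphi_{j,0}\circ\varphi_{i,j}\circ\varphi_{0,i}$ with $1\leq i<j\leq m$ form a basis.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{HSY}, where $\Aut(X)$ is shown to be finite, to act trivially on $N^1(X)_\RR$, and to be trivial if $n,m\geq3$ and $X$ is very general, and where (2) is obtained modulo $\Aut(X)$.

The proof in \cite{HSY} finds generators from Wang's list of flops and Kawamata's theorem that flops connect minimal models \cite{Kaw08}, which rests on \cite{BCHM}. It excludes relations by writing each $\psi_{i,j}^*$ as a product of three reflections and a permutation matrix, and applying Vinberg's theorem on representations of Coxeter groups \cite{Vin71}. We replace both steps by following a single number, the sum of the coefficients of a divisor class. Flopping at a negative coefficient lowers this sum, and this gives generation. Starting from $\OO(1,\ldots,1)$ and flopping without ever turning back raises it, and this gives freeness. So $\Bir(X)$ is the fundamental group of the complete graph with vertices $X_0,\ldots,X_m$. Part (1) is a dimension count, which also shows that the $X_i$ are pairwise non-isomorphic.

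The other two theorems of \cite{HSY} follow from the same descent. We put $\varphi_{0,0}=\id$.

\begin{theorem}[{cf. \cite[Theorem 1.2]{HSY}}]\label{thm_pi}
Up to isomorphism, $X$ has exactly the $m+1$ minimal models $X_0,\ldots,X_m$, and every nef class on them is effective. The cone
\[
\Pi=\bigcup_{i=0}^m\varphi_{0,i}^*\Nef(X_i)
\]
is a fundamental domain for $\Bir(X)$ acting on $\MovE(X)=\Eff(X)$.
\end{theorem}

For the last statement, let $H_1,\ldots,H_m\in N^1(X)_\RR$ be the hyperplane classes of the factors. Let $t_j$ be the linear involution which fixes $H_k$ for $k\neq j$ and sends $H_j$ to $-H_j+n\sum_{k\neq j}H_k$, and let $W$ be the group generated by $t_1,\ldots,t_m$.

\begin{theorem}[{cf. \cite[Theorem 1.3]{HSY}}]\label{thm_boundary}
Let $n\geq2$. For $i\neq j$ put $C_{i,j}=\Cone(v_{i,j},\,H_k\mid k\neq i,j)$. Here $v_{i,j}=0$ if $n=2$; if $n\geq3$, then $v_{i,j}$ is an eigenvector of $t_it_j$ for its only eigenvalue greater than $1$, chosen with positive coefficient sum. Then
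\[
\partial\,\MovC(X)=\overline{\bigcup_{w\in W}\ \bigcup_{i\neq j}w\,C_{i,j}}.
\]
\end{theorem}

The earlier proofs of these two results use, respectively, a termination theorem for flops (through \cite{Wang}) and the work of Chen and Labb\'e on limit directions \cite{CL17} (through \cite{Y21}). We use neither.

Several of our tools are borrowed. The maps $\varphi_{i,j}$ go back to Cayley; see \cite{FGGL} and \cite{BHK}, where they are composed along cycles to produce automorphisms of K3 surfaces. Their action on divisors is computed in \cite[Proposition 3.1]{HSY}, and the Lorentzian form in our last proof also appears in that paper. Lowering a degree is the classical method of Noether and of Markov; Cantat and Oguiso \cite{CO15} apply it to effective divisors on Wehler varieties. The plan of extending automorphisms to the ambient space and then counting parameters is that of \cite{CO15} and \cite{HSY}. We count by comparing conjugacy classes with fixed loci, as is usual for generic stabilizers (see \cite{GL19}). When permutations of the factors are left out, the triviality of the stabilizer of a general tensor of our formats is known (see \cite{GKW}, \cite{SWGK}). None of these results is assumed below: we rely only on textbook facts.

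Section \ref{sec_prelim} sets up notation, Section \ref{sec_bir} contains the proofs, and Section \ref{sec_ex} illustrates them on two examples.

\section{Preliminaries}\label{sec_prelim}

\subsection{Walks on the complete graph}\label{subsec_walks}

Let $K$ be the complete graph on $\{0,\ldots,m\}$. A \emph{walk} of length $r$ is a sequence $\gamma=(i_0,\ldots,i_r)$ of vertices with $i_0=0$ and $i_{s}\neq i_{s+1}$ for all $s$. It is \emph{reduced} if moreover $i_{s}\neq i_{s+2}$ for all $s$. Every element of $\pi_1(K,0)$ is represented by a reduced walk ending at $0$. The edges through $0$ form a spanning tree, so $\pi_1(K,0)$ is free on the $\binom m2$ triangles $(0,i,j,0)$ with $1\leq i<j\leq m$. We multiply loops from right to left.

\subsection{Calabi--Yau manifolds and the construction of the models}\label{subsec_cy}

We work over $\CC$, and \emph{general} means outside a proper Zariski closed subset. The convex cones in $N^1(X)_\RR$ of nef and of effective classes are $\Nef(X)$ and $\Eff(X)$. The closed convex cone spanned by movable divisors is $\MovC(X)$, and $\MovE(X)=\MovC(X)\cap\Eff(X)$. We call $\Pi$ a \emph{fundamental domain} if the cones $g^*\Pi$ with $g\in\Bir(X)$ have union $\MovE(X)$, and $\Int\Pi\cap\Int g^*\Pi\neq\emptyset$ only when $g^*=\id$.

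A \emph{minimal model} is a projective $\QQ$-factorial terminal variety with nef canonical class. We need two basic facts about birational maps.
\begin{itemize}
\item[(B1)] A birational map between minimal models is an isomorphism in codimension one \cite[Section 3.8]{KM98}. It therefore identifies divisor classes and their spaces of sections.
\item[(B2)] A birational morphism of normal projective varieties which contracts no divisor and has $\QQ$-factorial target is an isomorphism \cite[1.40]{Deb01}.
\end{itemize}
Theorem \ref{thm_bir} uses them only for smooth varieties with trivial canonical bundle, where both follow by pulling back the volume form.

\begin{construction}[\cite{Wang}]
Let $N=n+1$ and $V=\CC^N$, and let $T=(V^*)^{\otimes(m+1)}$ be the space of multilinear forms $F(x_0,\ldots,x_m)$. Write $\PP^n_k$ for the projective space with coordinate vector $x_k$. For $F\in T$ and $0\leq i\leq m$ put
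\[
X_i=\{F(x_0,\ldots,x_{i-1},\,\cdot\,,x_{i+1},\ldots,x_m)=0\}\subset\prod_{k\neq i}\PP^n_k .
\]
For each $i$, choosing $F$ is the same as choosing the $n+1$ equations of $X_i$. From now on $F$ is general and $X=X_0$.
\end{construction}

On every $X_i$ we write $H_k$, $k\neq i$, for the hyperplane class of $\PP^n_k$, and $H$ for the sum of these $m$ classes. By Bertini's theorem and adjunction, $X_i$ is smooth of dimension $d\geq 3$ with trivial canonical bundle. By the Lefschetz hyperplane theorem it is connected, and
\begin{equation}\label{eq_lefschetz}
\Pic(X_i)=\bigoplus_{k\neq i}\ZZ H_k,\qquad H^0(X_i,T_{X_i})\cong H^0(X_i,\Omega^{d-1}_{X_i})=0 .
\end{equation}

The \emph{degree} of a real class $D=\sum a_kH_k$ on $X_i$ is $\delta(D)=\sum a_k$. The number $H_k\cdot H^{d-1}$ equals $H_k\cdot H^{nm-1}$ computed on $(\PP^n)^m$, so it is positive and independent of $k$. Hence
\begin{equation}\label{eq_positive}
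\delta(D)\geq0\quad\text{for every effective class }D.
\end{equation}

\section{Computing $\Bir(X)$}\label{sec_bir}

We begin with the flops and their effect on divisor classes.

\begin{proposition}\label{prop_flop}
For $i\neq j$ there is an isomorphism in codimension one $\varphi_{i,j}\colon X_i\dashrightarrow X_j$, with inverse $\varphi_{j,i}$, which transforms $D=\sum_{k\neq i}a_kH_k$ into
\begin{equation}\label{eq_rule}
D'=-a_jH_i+\sum_{k\neq i,j}(a_k+na_j)H_k,\qquad\text{so that}\quad\delta(D')=\delta(D)+(d-1)a_j .
\end{equation}
Moreover, $D$ is nef if and only if all $a_k\geq0$.
\end{proposition}

\begin{proof}
Write $F=x_i^TA(y)x_j$, where $y$ ranges over $B=\prod_{k\neq i,j}\PP^n_k$ and $\dim B=d+1$. The fibres of $X_i$ and $X_j$ over $y$ are the projectivized right and left kernels of $A(y)$. Matrices of corank $c$ have codimension $c^2$, and $F\mapsto A(y)$ is surjective for each $y$. As $F$ is general, the part of $X_i$ or $X_j$ where $A(y)$ has corank $c$ has dimension at most $(d+1-c^2)+(c-1)$. This is at most $d-2$ if $c\geq2$.

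Where the corank is one, the adjugate matrix $\adj A(y)$ has rank one; its columns span the right kernel and its rows span the left kernel. Passing from one kernel to the other is therefore an isomorphism $\varphi_{i,j}$ between these open subsets of $X_i$ and $X_j$. On them we have
\[
\adj A(y)=s\cdot x_jx_i^T,
\]
where $s$ is a nowhere vanishing section of $n\sum_{k\neq i,j}H_k-H_i-H_j$. So this class is trivial, which gives \eqref{eq_rule}.

Some $A(y)$ has corank at least two. Otherwise $y\mapsto[A(y)]$ would be a morphism from $B$ to the projective space of matrices, finite because it is given by sections of an ample bundle. Its image would have dimension $d+1\geq4$ and miss a closed subset of codimension $4$, which is impossible (for $n=1$ the target is only $\PP^3$). Thus $X_i$ contains a line $\ell\subset\{y\}\times\PP^n_j$, and $D\cdot\ell=a_j$. So nef classes have nonnegative coefficients. The converse holds because each $H_k$ is base point free.
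\end{proof}

We turn to automorphisms. The group $G=\PGL(V)^{m+1}\rtimes\mathcal S_{m+1}$ acts on $\PP(T)$. Let $G_F$ be the stabilizer of $[F]$.

\begin{lemma}\label{lem_linear}
Every isomorphism $f\colon X_i\to X_j$ is induced by a unique element of $G_F$ whose permutation sends $i$ to $j$. The group $G_F$ is finite.
\end{lemma}

\begin{proof}
The Koszul complex resolves the ideal sheaf of $X_i$ by sums of the bundles $\OO(-pH)$ with $1\leq p\leq n+1$. A line bundle whose degree on some factor lies in $\{-1,\ldots,-n\}$ has no cohomology. This applies to $H_k-pH$ for all these $p$, and to $H-pH$ for $p\geq2$. Hence $H^0(X_i,H_k)=V^*$, and the $n+1$ equations of $X_i$ are a basis of the space $E_i$ of multilinear forms vanishing on $X_i$.

The $H_k$ are the primitive generators of the nef cone, so $f$ matches those of $X_i$ with those of $X_j$. Their complete linear systems are the projections to the factors, so $f$ extends uniquely to an isomorphism of the ambient products. The extension identifies $E_i$ with $E_j$. Since $F$ identifies $E_i$ and $E_j$ with the $i$-th and the $j$-th copy of $V$, there is exactly one projective map $\PP^n_i\to\PP^n_j$ completing the extension to an element of $G_F$.

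By uniqueness, the algebraic group $G_F\cap\PGL(V)^{m+1}$ acts faithfully on $X$. It is finite by \eqref{eq_lefschetz}, and hence so is $G_F$.
\end{proof}

\begin{proposition}\label{prop_rigid}
The group $G_F$ is trivial. Consequently, if $f\colon X_i\to X_j$ is an isomorphism, then $i=j$ and $f=\id$.
\end{proposition}

\begin{proof}
We shall use the inequalities
\begin{equation}\label{eq_numbers}
N^m>2n(m+1),\qquad nN^m>(m+1)N^2 .
\end{equation}
They hold for $(n,m)=(4,2),(2,3),(1,5)$, which are the minimal pairs with $d\geq3$, and in each the ratio of the two sides increases with $n$ and with $m$.

Let $g\in G$ have prime order $p$. Write $g^G$ for its conjugacy class and $c(g)$ for the codimension of its fixed locus in $\PP(T)$. We claim that $c(g)>\dim g^G$. Note that $c(g)$ is the least codimension of an eigenspace of a lift of $g$ to $T$. If $a$ and $b$ are invertible diagonalizable operators, $b$ acts on a space of dimension $e$, and all eigenspaces of $a$ have codimension at least $s$, then all eigenspaces of $a\otimes b$ have codimension at least $se$. Also, a semisimple element of $\PGL(V)$ with eigenvalue multiplicities $e_1,e_2,\ldots$ has a conjugacy class of dimension $N^2-\sum e_l^2$.

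\emph{Case 1: $g=(g_0,\ldots,g_m)$ does not permute the factors.} Let $s_k$ be the codimension of a largest eigenspace of $g_k$, and let $s=\max s_k\geq1$. The class of $g_k$ has dimension at most $N^2-(N-s_k)^2-s_k\leq2ns_k$. Therefore
\[
c(g)\geq sN^m>2ns(m+1)\geq\dim g^G .
\]

\emph{Case 2: $g$ permutes the factors.} Its permutation consists of $p$-cycles and fixed indices. Since $g^p=1$, after conjugation $g$ acts on the factors of each $p$-cycle by the plain cyclic shift. The shift commutes with the diagonal $\PGL(V)$, so a cycle contributes at most $(p-1)N^2$ to $\dim g^G$. At a fixed index there are at most $p$ eigenvalues, so the contribution is at most $N^2-N^2/p$. On the other hand, the shift permutes the monomial basis of $(V^*)^{\otimes p}$ with $(N^p-N)/p$ free orbits, and has $p$ distinct eigenvalues on the span of each. Its eigenspaces thus have codimension at least $(1-\frac1p)(N^p-N)\geq(1-\frac1p)nN^{p-1}$. Therefore
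\[
c(g)\geq\bigl(1-\tfrac1p\bigr)nN^m>\bigl(1-\tfrac1p\bigr)(m+1)N^2\geq\dim g^G .
\]

This proves the claim, so the points fixed by some conjugate of $g$ lie in a proper closed subset of $\PP(T)$. The normal forms above show that $G$ has countably many classes of elements of prime order. By Lemma \ref{lem_linear}, the set of points with nontrivial stabilizer is then contained in a countable union of proper closed subsets. Being constructible, it is not dense.
\end{proof}

For a walk $\gamma=(i_0,\ldots,i_r)$ put
\[
\varphi_\gamma=\varphi_{i_{r-1},i_r}\circ\cdots\circ\varphi_{i_0,i_1}\colon X\dashrightarrow X_\gamma:=X_{i_r}.
\]
The next two lemmas read \eqref{eq_rule} in opposite directions.

\begin{lemma}[Descent]\label{lem_down}
For every $D\in\Eff(X)$ there is a walk $\gamma$ such that $(\varphi_\gamma)_*D$ is nef.
\end{lemma}

\begin{proof}
As long as the class has a coefficient $a_j<0$, move to $X_j$. By \eqref{eq_rule} the degree drops at each step. Write $D=\sum c_lD_l$, a finite sum with $c_l>0$ and $D_l$ effective and integral. By \eqref{eq_positive} all the degrees lie in $\sum c_l\ZZ_{\geq0}$. This set has finitely many elements below $\delta(D)$, so the process stops.
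\end{proof}

\begin{lemma}[Ascent]\label{lem_up}
If $n\geq2$ and $\gamma$ is a reduced walk of length $r$, then $\delta((\varphi_\gamma)_*H)\geq\delta(H)+r$.
\end{lemma}

\begin{proof}
We show that before each step, say from $i$ to $j$, the transform $\sum a_kH_k$ of $H$ satisfies
\[
a_j>0\qquad\text{and}\qquad a_k+a_l>0\ \text{ for all }k\neq l .
\]
This is clear before the first step. After the step from $i$ to $j$, the coefficient of $H_i$ is $-a_j$, and each other coefficient is $a_k+na_j\geq(a_k+a_j)+a_j>a_j$. So any two coefficients again have positive sum, and all but that of $H_i$ are positive. The next step does not return to $i$, so the induction continues. By \eqref{eq_rule}, every step raises the degree by a positive integer.
\end{proof}

\begin{lemma}\label{lem_iso}
Let $Y$ be a minimal model of $X$.
\begin{itemize}
\item[(1)] A birational map $h\colon X_i\dashrightarrow Y$ is an isomorphism if $h^*A$ is nef for some ample divisor $A$.
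\item[(2)] For every birational map $f\colon X\dashrightarrow Y$ there is a walk $\gamma$ such that $f\circ\varphi_\gamma^{-1}$ is an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
For (1) we may take $A$ very ample. By (B1), $h$ is the map given by the complete linear system $|h^*A|$. This system is base point free, because $h^*A$ is a nonnegative integral combination of the $H_k$. So $h$ is a morphism, and an isomorphism by (B2). For (2), apply Lemma \ref{lem_down} to $f^*A$ with $A$ very ample, and use (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bir}]
Part (1) is contained in Proposition \ref{prop_rigid}. Since $\varphi_{j,i}=\varphi_{i,j}^{-1}$, the rule $\gamma\mapsto\varphi_\gamma$ defines a homomorphism
\[
\pi_1(K,0)\longrightarrow\Bir(X).
\]
Given $f\in\Bir(X)$, Lemma \ref{lem_iso} provides an isomorphism $f\circ\varphi_\gamma^{-1}\colon X_\gamma\to X$. By Proposition \ref{prop_rigid}, $\gamma$ ends at $0$ and $f=\varphi_\gamma$. So the homomorphism is surjective. For $n\geq2$ it is injective, because a reduced loop of positive length does not fix $H$ by Lemma \ref{lem_up}. It sends the basis of triangles from Subsection \ref{subsec_walks} to the maps $\psi_{i,j}$.
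\end{proof}

The fundamental domain requires no further preparation.

\begin{proof}[Proof of Theorem \ref{thm_pi}]
The first sentence follows from Lemma \ref{lem_iso} and Propositions \ref{prop_rigid} and \ref{prop_flop}. The classes $\varphi_\gamma^*H_k$ are effective and movable, so Lemma \ref{lem_down} gives
\begin{equation}\label{eq_cover}
\Eff(X)=\bigcup_\gamma\varphi_\gamma^*\Nef(X_\gamma)=\MovE(X).
\end{equation}
If $\gamma$ ends at $i$, then $\varphi_\gamma=\varphi_{0,i}\circ g$ for some $g\in\Bir(X)$. Hence the translates of $\Pi$ cover this cone.

Suppose that $\Int\Pi\cap\Int g^*\Pi\neq\emptyset$. This open cone contains an integral class lying on no wall of the finitely many simplicial cones that make up $\Pi$ and $g^*\Pi$. Such a class equals both $\varphi_{0,i}^*A$ and $g^*\varphi_{0,j}^*A'$, for some $i,j$ and ample divisors $A,A'$. By Lemma \ref{lem_iso}, $\varphi_{0,j}\circ g\circ\varphi_{0,i}^{-1}$ is an isomorphism. Proposition \ref{prop_rigid} now gives $i=j$ and $g=\id$.
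\end{proof}

\begin{remark}
The inequalities $a_k+na_j\geq0$, for all $j\neq k$, allow at most one negative coefficient, and by \eqref{eq_rule} they define $\Pi$. So $\Pi$ is a convex rational polyhedral cone, as the cone conjecture requires.
\end{remark}

It remains to describe the boundary of $C:=\MovC(X)$, for which we assume $n\geq2$. For $D=\sum a_kH_k$ on $X$ we have
\[
t_jD=D+a_j\alpha_j,\qquad\text{where }\alpha_j=nH-(n+2)H_j\text{ and }\delta(\alpha_j)=d-1 .
\]
Follow a walk, and at a step from $i$ to $j$ let $H_i$ take the place of $H_j$ in the ordered basis. Then \eqref{eq_rule} becomes the matrix $t_s$, where $s$ is that place. Thus walks correspond to words in $t_1,\ldots,t_m$, and reduced walks to words without equal adjacent letters. By \eqref{eq_cover}, $C$ is the closure of $W\cdot\Nef(X)$. In particular $C$ is $W$-invariant, and $\delta\geq0$ on $C$.

Define a symmetric bilinear form by
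\[
\langle D,D'\rangle=n\,\delta(D)\delta(D')-(d-1)\sum a_ka'_k .
\]
Then $\langle\alpha_j,D\rangle=(d-1)(n+2)a_j$, so $t_j$ is the orthogonal reflection in $\alpha_j$ and $W$ preserves the form. The form is negative definite on $\ker\delta$, and $\langle H,H\rangle=m(n+2)>0$. Its signature is therefore $(1,m-1)$, and two orthogonal isotropic vectors are proportional.

Let $\mu\geq1$ satisfy $\mu+\mu^{-1}=n$, and put $u_{i,j}=\mu\alpha_i+\alpha_j$. From $\mu^2-n\mu+1=0$ we get
\[
\langle u_{i,j},u_{i,j}\rangle=0,\qquad t_ju_{i,j}=\mu u_{j,i},\qquad t_it_ju_{i,j}=\mu^2u_{i,j},
\]
and clearly $\delta(u_{i,j})>0$. If $n=2$, then $u_{i,j}=4\sum_{k\neq i,j}H_k$. If $n\geq3$, then $u_{i,j}$, $u_{j,i}$ and the $H_k$ with $k\neq i,j$ form an eigenbasis of $t_it_j$, with eigenvalues $\mu^2$, $\mu^{-2}$ and $1$. In both cases $C_{i,j}=\Cone(u_{i,j},\,H_k\mid k\neq i,j)$.

\begin{proof}[Proof of Theorem \ref{thm_boundary}]
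Let $Z$ be the right hand side. Both $Z$ and $\partial C$ are closed and $W$-invariant.

We first show that $C_{i,j}\subset\partial C$. If $n\geq3$ and $A$ is a general ample class, then $\mu^{-2r}(t_it_j)^rA$ tends to a nonzero multiple of $u_{i,j}$, and the multiple is positive because $\delta\geq0$ on $C$. So $C_{i,j}\subset C$; for $n=2$ this is obvious. For $D\in C_{i,j}$ the sequence $(t_jt_i)^rD$ is bounded, whereas $\delta((t_jt_i)^rH)\to\infty$ by Lemma \ref{lem_up}. For every $\varepsilon>0$, some $W$-translate of $D-\varepsilon H$ thus has negative degree. Hence $D-\varepsilon H\notin C$ and $D\in\partial C$.

Conversely, let $D\in\partial C$. We run the descent from $D_0=D$: if the smallest coefficient of $D_r$ is $-\varepsilon_r<0$, attained at the index $j_r$, we put
\[
D_{r+1}=t_{j_r}D_r=D_r-\varepsilon_r\alpha_{j_r}.
\]
Suppose this stops at a nef class $D_r$. A nef class whose coefficients are all positive, except possibly the $j$-th, is interior to $\Nef(X)\cup t_j\Nef(X)$. So $D_r\in\partial C$ has two zero coefficients. It lies in some $C_{i,j}$, and $D\in Z$.

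Suppose it never stops. Since $\delta(D_r)\geq0$, we have $(d-1)\sum\varepsilon_r\leq\delta(D)$. So $D_r$ converges to a class $E$, which is nef because $\varepsilon_r\to0$. Let $J$ be the set of indices which occur infinitely often among the $j_r$. The coefficients of $E$ at these indices vanish. As $j_{r+1}\neq j_r$, we can choose distinct $i,j\in J$. After replacing $D$ by some $D_r$ we may assume that all $j_r$ lie in $J$. Then $w_r=t_{j_{r-1}}\cdots t_{j_0}$ fixes $E$, and $P=D-E$ satisfies
\[
\delta(P)>0,\qquad w_rP=D_r-E\to0,\qquad\text{and hence}\quad\langle P,P\rangle=0 .
\]

Fix a norm, and choose $u_r\in\{u_{i,j},u_{j,i}\}$ so that $z_r=w_r^{-1}u_r$ has the larger norm. These norms are bounded away from zero: for $n=2$ the $z_r$ are nonzero integral vectors, and for $n\geq3$ the product $\langle w_r^{-1}u_{i,j},w_r^{-1}u_{j,i}\rangle$ is a nonzero constant. Pass to a subsequence along which $z_r/\|z_r\|$ converges to a unit vector $z\in C$. It is isotropic, and it is orthogonal to $P$ because $\langle z_r,P\rangle=\langle u_r,w_rP\rangle\to0$. So $P=cz$, and $c>0$ since $\delta(P)>0$ and $\delta(z)\geq0$. Therefore
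\[
D=E+cz=\lim_r\,w_r^{-1}\Bigl(E+\frac{c}{\|z_r\|}\,u_r\Bigr).
\]
The class in parentheses lies in $C_{i,j}$ or in $C_{j,i}$, so $D\in Z$.
\end{proof}

\section{Examples}\label{sec_ex}

\subsection{General case}

\begin{example}[$n=2$ and $m=3$]
Write a class on $X_i$ as $(a_0,a_1,a_2,a_3)$, with a dot in place $i$. Along the triangle $(0,1,2,0)$, rule \eqref{eq_rule} transforms $H$ as follows:
\[
(\cdot,1,1,1)\mapsto(-1,\cdot,3,3)\mapsto(5,-3,\cdot,9)\mapsto(\cdot,7,-5,19).
\]
The degrees $3,5,11,21$ increase, as in Lemma \ref{lem_up}. Read from right to left, this is the descent of Lemma \ref{lem_down}: the position of the negative entry always names the previous vertex. The resulting identity $\psi_{1,2}^*(7H_1-5H_2+19H_3)=H$ agrees with the matrix of $\psi_{1,2}^*$ in \cite[Section 4.1]{HSY}.
\end{example}

\subsection{Non-general case}

\begin{example}[$n=4$ and $m=2$]
Special forms $F$ can give a smooth $X$ with nontrivial automorphisms. The last example of \cite[Section 4.2]{HSY} uses an involution $g=(g_0,g_1,g_2)$ in which each $g_k$ has eigenvalue multiplicities $2$ and $3$. Its conjugacy class has dimension $3\cdot12=36$, and its eigenspaces in $T$ have dimensions $63$ and $62$. The forms with such a symmetry therefore fill a subset of dimension at most $36+62=98$ in $\PP(T)=\PP^{124}$, in accordance with Proposition \ref{prop_rigid}.
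\end{example}

\end{document}
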